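\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\gr}{gr}
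\DeclareMathOperator{\lc}{lc}

\begin{document}

\title{The Hodge filtration and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hodge and weight filtrations on $\scO_X(*D)$, and on its rank one twists, for an arbitrary divisor on a smooth complex variety. The tool is an exact transformation rule for the blow-up of a smooth center: the filtrations downstairs are generated, under differentiation, by the ordinary direct images of those upstairs. For higher multiplier ideals, differentiation is replaced by multiplication with the Jacobian ideal. All of these ideals therefore arise from monomial ideals on a resolution by sums, products and direct images. The rule holds for all mixed Hodge modules and for weighted blow-ups, and it gives a formula for every weighted homogeneous polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

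Let $X$ be a smooth complex algebraic variety of dimension $n$, let $f$ be a non-zero regular function on $X$, and let $D$ be its divisor, which need not be reduced. For rational $\alpha\in(0,1]$ the left $\scD_X$-module
\[
\scM_f^\alpha=\scO_X(*f)f^{-\alpha}
\]
carries a Hodge filtration $F_\bullet$ and a weight filtration $W_\bullet$ \cite{Sai90}. For $\alpha=1$ it is $\scO_X(*D)$. These filtrations define the Hodge ideals of Musta\c{t}\u{a} and Popa \cite{MP19a,MP19b} and the weighted Hodge ideals of Olano \cite{Ola23}. Closely related is Saito's microlocal $V$-filtration $\tV^\beta(f)\subseteq\scO_X$, $\beta>0$, whose steps are the higher multiplier ideals of Schnell and Yang \cite{Sai16,SY26}. It determines the minimal exponent and, for an isolated singularity, the spectrum. Our aim is a formula for all of these objects that needs no assumption on $f$.

The model is the multiplier ideal. For a proper birational map $\pi:Y\to X$ of smooth varieties, write
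\[
\pi_\sharp\scF=\pi_*\big(\scF\otimes\scO_Y(K_{Y/X})\big).
\]
A section belongs to $\pi_\sharp\scF$ when its pullback, multiplied by the Jacobian determinant of $\pi$, belongs to $\scF$. For $\beta\le1$ the ideal $\tV^\beta(f)$ is the multiplier ideal of $(\beta-\epsilon)D$ \cite{BS05}, and it equals $\pi_\sharp\tV^\beta(f\circ\pi)$. This identity is what makes multiplier ideals computable from a resolution.

At higher Hodge levels the identity fails. Musta\c{t}\u{a} and Popa obtained inclusions in its place \cite[\S17]{MP19a}. Schnell and Yang asked how higher multiplier ideals transform. Davis and Yang \cite{DY26} proved the inclusion $\pi_\sharp\tV^\beta(f\circ\pi)\subseteq\tV^\beta(f)$ for a log resolution, together with a formula in terms of a derived direct image of a derived tensor product; see also \cite{CM25}. Such derived images are hard to evaluate. Explicit answers have accordingly come from other methods and for special classes. These include weighted homogeneous isolated singularities \cite{Sai09,Zha21} and strongly Koszul free divisors \cite{CNS22}. Bath and Dakin \cite{BD24} treat Euler homogeneous, parametrically prime functions whose Bernstein--Sato roots lie in $(-2,0)$, and Dakin \cite{Dak25} studies the corresponding weight filtrations. There are also $\scD$-module algorithms \cite{Bla22,LP26}.

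\vspace{5mm}

We show that no derived functor is needed if one descends from a resolution \emph{one blow-up at a time}.

\begin{thm}\label{thm-hodge}
Let $\pi:Y\to X$ be the blow-up of a smooth closed subvariety contained in $\{f=0\}$. Then for all $k,\ell\in\bZ$,
\[
F_kW_\ell\scM_f^\alpha=\pi_\sharp\big(F_kW_\ell\scM_{f\circ\pi}^\alpha\big)+F_1\scD_X\cdot F_{k-1}W_\ell\scM_f^\alpha .
\]
\end{thm}

\noindent Here $F_kW_\ell=F_k\cap W_\ell$, and $\ell\gg0$ gives the Hodge filtration alone. The Kashiwara--Malgrange filtration along $f$ obeys the same rule (Theorem \ref{thm-V}). For higher multiplier ideals the differential operators disappear. Let $J_f$ be the ideal generated by the partial derivatives of $f$.

\begin{thm}\label{thm-micro}
For $\pi$ as above and every $\beta>1$,
\[
\tV^\beta(f)=\pi_\sharp\tV^\beta(f\circ\pi)+J_f\cdot\tV^{\beta-1}(f).
\]
\end{thm}

\noindent So the failure of the classical identity is accounted for exactly by the Jacobian ideal. For a normal crossing divisor all the filtrations are monomial (Lemma \ref{lem-snc}). Hironaka's theorem now gives a formula for every divisor.

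\begin{cor}\label{cor-all}
Let $\pi_i:X_i\to X_{i-1}$, $1\le i\le c$, with $X_0=X$, be blow-ups of smooth centers lying over $\{f=0\}$. Let $f_i$ be the pullback of $f$ to $X_i$, and suppose that $G=\operatorname{div}(f_c)$ has normal crossing support. Then for $k\geq 0$,
\begin{align*}
\tV^{\alpha+k}(f_c)&=(f_c,J_{f_c})^k\cdot\scO_{X_c}\big(G_{\mathrm{red}}-\lceil\alpha G\rceil\big),\\
\tV^{\alpha+k}(f_{i-1})&=\sum_{j=0}^kJ_{f_{i-1}}^{\,k-j}\cdot\pi_{i\sharp}\tV^{\alpha+j}(f_i),\\
F_kW_\ell\scM^\alpha_{f_{i-1}}&=\sum_{j=0}^kF_{k-j}\scD_{X_{i-1}}\cdot\pi_{i\sharp}\big(F_jW_\ell\scM^\alpha_{f_i}\big).
\end{align*}
\end{cor}

\noindent In particular the higher multiplier ideals have a characterization with no Hodge theory in it (Corollary \ref{cor-minimal}). The intermediate spaces cannot be skipped: Theorem \ref{thm-micro} is false for a composite of two blow-ups (Example \ref{eg-two}).

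\vspace{5mm}

Both theorems come from a statement about arbitrary mixed Hodge modules. It also computes the whole Hodge filtration of any intersection complex (Corollary \ref{cor-IC}).

\begin{thm}\label{thm-general}
Let $\pi:Y\to X$ be the blow-up of a smooth closed subvariety $Z$. Let $j$ and $j'$ be the inclusions of $U=X\setminus Z$ in $X$ and in $Y$. For a mixed Hodge module $M_U$ on $U$, put $M=\scH^0j_*M_U$ and $N=j'_*M_U$. Then for all $k,\ell\in\bZ$,
\[
F_kW_\ell M=\pi_\sharp(F_kW_\ell N)+F_1\scD_X\cdot F_{k-1}W_\ell M .
\]
\end{thm}

We prove these rules for weighted blow-ups as well. This extends the formulas of \cite{Sai09,Zha21} from isolated singularities to all weighted homogeneous polynomials.

\begin{thm}\label{thm-cone}
Let $f\in\bC[x_1,\dots,x_n]$, $n\ge2$, be homogeneous of degree $d>0$ for positive integer weights $w_i$ with sum $|w|$. Put $U=\bC^n\setminus\{0\}$ and $\scM=\scM_f^\alpha$, graded so that $f^{-\alpha}$ has degree $-\alpha d$. Then for all $k,\ell\in\bZ$ and $\beta>1$,
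\begin{align*}
F_kW_\ell\scM&=\Gamma(U,F_kW_\ell\scM)_{>-|w|}+\Gamma(U,F_kW_{\ell-1}\scM)_{-|w|}+F_1\scD\cdot F_{k-1}W_\ell\scM,\\
\tV^\beta(f)&=\Gamma\big(U,\tV^\beta(f)\big)_{\ge\beta d-|w|}+J_f\cdot\tV^{\beta-1}(f).
\end{align*}
\end{thm}

The proofs take place on the deformation to the normal cone. Beyond Saito's theory we use two earlier results. The first is the theorem of Chen and Dirks \cite{CD23} on the $V$-filtration along a subvariety of higher codimension. It supplies the generators when the blow-up is unweighted and the module has no quotient supported on $Z$. We reach the remaining quotients, together with their weights, by a splitting argument, and we reach weighted centers by two finite covers. The second result is the description by Davis and Yang \cite{DY26} of the $V$-filtration along $f$ through mixed Hodge modules. It takes us from Theorem \ref{thm-general} to Theorem \ref{thm-micro}. We work algebraically throughout, whereas \cite{BD24} allows complex manifolds.

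\vspace{5mm}

Section 2 fixes notation and states the results we quote. Section 3 proves Theorem \ref{thm-general} and its weighted form. Section 4 deduces the results on divisors, Section 5 treats weighted homogeneous polynomials, and Section 6 works out examples.

\section{Hodge modules and the deformation space}

\subsection{Facts about mixed Hodge modules}

\begin{conv}
We use left $\scD$-modules and denote a mixed Hodge module and its $\scD$-module by the same letter. On $\{f\ne0\}$ the module $\scO f^{-\alpha}$ has weight $n$, with $F_{-1}=0$ and $F_0=\scO f^{-\alpha}$. To include it we allow coefficients in $\overline{\bQ}$, as in \cite[\S1.4]{DY26}. This amounts to passing to direct summands of Saito's objects. On an affine variety we identify a quasi-coherent sheaf with its global sections.
\end{conv}

We use the following standard facts from \cite{Sai88,Sai90}.

\begin{enumerate}[label=(H\arabic*)]
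\item Morphisms are strict for $F$ and for $W$. Pure modules decompose by strict support. Direct images with compact support preserve the condition ``weights $\le\ell$''. For an affine open immersion $\iota$, the functors $\iota_!$ and $\iota_*$ are exact.

\item Let $\rho$ be a morphism of smooth varieties of relative dimension $e$ that is non-characteristic for $M$, for instance a smooth morphism. Then the $\scO$-module pullback $\rho^*M$ is a mixed Hodge module with $F_k=\rho^*F_kM$ and $W_{\ell+e}=\rho^*W_\ell M$.

\item Let $\pi:Y\to X$ be a projective morphism of smooth varieties of the same dimension. The natural map
\[
\pi_*(\omega_Y\otimes N)\to\omega_X\otimes\scH^0\pi_+N,\qquad \eta\mapsto\eta\otimes1,
\]
respects $F_k$. It respects $W_\ell$ because $\scH^0\pi_+W_\ell N$ has weights $\le\ell$. Since the filtered direct image is strict, there is a compatible map $\pi_*(\omega_Y\otimes\gr^F_kN)\to\omega_X\otimes\gr^F_k\scH^0\pi_+N$. If $\pi$ is finite, then $\pi_+$ is exact and the images of the $F_jN$ generate the Hodge filtration of $\pi_+N$ over $F_\bullet\scD_X$.

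\item Let $\iota$ be the inclusion of the complement of a smooth divisor $\{z=0\}$. Index the $V$-filtration along it so that $\partial_zz-\chi$ is nilpotent on $\gr_V^\chi$. Then $V^{>0}\iota_*M\subseteq\iota_{!*}M$, and $F_kV^{>0}\iota_*M=V^{>0}\iota_*M\cap\iota_*F_kM$.
\end{enumerate}

\subsection{Weighted centers}

Our statements are local on $X$, so we may work in the following setting.

\begin{hyp}\label{hyp}
$X$ is affine with \'etale coordinates $x_1,\dots,x_n$, and $Z=\{x_1=\dots=x_r=0\}$. We write $j:U=X\setminus Z\to X$. We fix positive integers $w_1,\dots,w_r$ with sum $|w|$.
\end{hyp}

Let $V_Z^\bullet M$ be the unweighted Kashiwara--Malgrange filtration along $Z$, indexed so that $\sum_{i\le r}\partial_ix_i-\chi$ is nilpotent on $\gr^\chi_{V_Z}M$.

\begin{thm}[Theorems 1.1 and 1.2 of \cite{CD23}; see also \cite{CDS}]\label{thm-CD}
For a mixed Hodge module $M$ on $X$, consider the filtered Koszul complex of $\partial_1,\dots,\partial_r$,
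\[
\gr_{V_Z}^{\chi+r}M\to\dots\to\big(\gr_{V_Z}^{\chi+1}M\big)^{\oplus r}\to\gr_{V_Z}^\chi M,
\]
placed in degrees $-r,\dots,0$. It is filtered acyclic for $\chi<0$. For $\chi=0$ it is strict and computes $i^*M$, where $i:Z\to X$ is the inclusion.
\end{thm}

The deformation to the weighted normal cone of $Z$ is
\[
B=\{(x,z,x')\in X\times\bA^1\times\bA^r \mid x_i=z^{w_i}x_i'\text{ for }i\le r\}.
\]
It is smooth and affine, with \'etale coordinates $x_1',\dots,x_r',x_{r+1},\dots,x_n,z$. Let $q:B\to X$ be the projection. The locus $z\ne0$ is $X\times\Gm$, and we write $\iota$ for its inclusion in $B$. Put
\[
C=\{x'=0\}=Z\times\bA^1,\qquad B_+=B\setminus C.
\]
The group $\Gm$ acts on $B$ with weight $1$ on $z$ and weight $-w_i$ on $x_i'$. The weighted blow-up is $[B_+/\Gm]$, and $B_+$ is the cobordant blow-up of W{\l}odarczyk \cite{Wlo}. With $dx=dx_1\wedge\dots\wedge dx_n$ we have
\begin{equation}\label{eq-jac}
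dx\wedge\frac{dz}{z}=z^{|w|-1}\,dx_1'\wedge\dots\wedge dx_r'\wedge dx_{r+1}\wedge\dots\wedge dx_n\wedge dz .
\end{equation}

\begin{defn}
For a mixed Hodge module $M$ on $X$ set
\[
\tM=\iota_*(M\boxtimes\scO_{\Gm}),\qquad \tM_{\min}=\iota_{!*}(M\boxtimes\scO_{\Gm})\subseteq\tM .
\]
Thus $\Gamma(B,\tM)=M[z^{\pm1}]$ and $\Gamma(B_+,\tM)=\Gamma(U,M)[z^{\pm1}]$. For a subsheaf $\scF\subseteq\tM$ set
\[
q_\sharp\scF=\{u\in\Gamma(U,M) \mid z^{|w|-1}u\in\Gamma(B_+,\scF)\}.
\]
We use the same notation for ideals of $\scO_B$.
\end{defn}

\begin{rem}\label{rem-blowup}
Suppose all $w_i=1$. Then $B_+$ is a $\Gm$-torsor over the blow-up $Y$ of $Z$, and $\tM|_{B_+}$ is the pullback of $N=j'_*j^*M$. Over the chart $x_i'\ne0$ the Jacobian determinant of $\pi$ is $x_i^{r-1}$, which is $z^{r-1}$ times a unit. By (H2),
\[
q_\sharp(F_kW_{\ell+1}\tM)=\pi_\sharp(F_kW_\ell N).
\]
\end{rem}

\section{A general formula for mixed Hodge modules}

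Hypotheses \ref{hyp} are in force throughout this section. By Remark \ref{rem-blowup}, the following contains Theorem \ref{thm-general}.

\begin{thm}\label{thm-weighted}
Let $M_U$ be a mixed Hodge module on $U$ and $M=\scH^0j_*M_U$. For all $k,\ell\in\bZ$,
\[
F_kW_\ell M=q_\sharp(F_kW_{\ell+1}\tM)+F_1\scD_X\cdot F_{k-1}W_\ell M .
\]
\end{thm}

Two lemmas produce enough sections for the inclusion $\subseteq$. A third gives the reverse inclusion.

\subsection{Producing generators}

For a mixed Hodge module $M$ on $X$ put
\[
S_k(M)=\{u\in M \mid z^{|w|-1}u\in\Gamma(B,F_k\tM_{\min})\}\subseteq F_kM .
\]

\begin{lem}\label{lem-gen}
If $M$ has no non-zero quotient supported on $Z$, then
\[
F_kM=S_k(M)+F_1\scD_X\cdot F_{k-1}M .
\]
\end{lem}

\begin{proof}
\emph{Case 1: all $w_i=1$.} The assumption says that $\scH^0i^*M=0$. So Theorem \ref{thm-CD} gives
\[
F_k\gr^\chi_{V_Z}M=\sum_{i\le r}\partial_iF_{k-1}\gr_{V_Z}^{\chi+1}M\qquad\text{for all }\chi\le0 .
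\]
Since $V_Z$ is exhaustive and discrete, $F_kM=F_kV_Z^{>0}M+\sum_i\partial_iF_{k-1}M$. The $V$-filtration of $\tM$ along $z=0$ is
\[
V^\chi\tM=\bigoplus_{a\in\bZ}V_Z^{\chi+r-1-a}M\cdot z^a
\]
by \cite[(1.3.1)]{BMS06}. Hence $z^{r-1}V_Z^{>0}M\subseteq V^{>0}\tM$, and (H4) yields $F_kV_Z^{>0}M\subseteq S_k(M)$.

\emph{Case 2: arbitrary weights.} Let $\rho:X'\to X$ be the finite cover given by $y_i^{w_i}=x_i$ for $i\le r$. Give $Z'=\{y_1=\dots=y_r=0\}$ the weights $1$.

Since $\bQ_X$ is a direct summand of $\rho_*\bQ_{X'}$, the module $M$ is a direct summand of $\rho_+M''$, where $M''$ is the zeroth cohomology of the inverse image of $M$ as a mixed Hodge module. Let $M'\subseteq M''$ be the kernel of the largest quotient supported on $Z'$. Then $M'$ has no non-zero quotient supported on $Z'$. The map $\rho_+M'\to M$ has cokernel supported on $Z$, so it is surjective.

Trivialize the canonical bundles by the coordinate volume forms $dy$ and $dx$. Then (H3) gives a map $\tau:M'\to\rho_+M'\to M$ with
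\[
F_kM=\tau(F_kM')+F_1\scD_X\cdot F_{k-1}M .
\]
By the chain rule, $\tau(\partial_{y_i}u)=\partial_{x_i}\tau(w_iy_i^{w_i-1}u)$ for $i\le r$, and $\tau$ commutes with the other partial derivatives. So $\tau$ maps $F_1\scD_{X'}\cdot F_{k-1}M'$ into $F_1\scD_X\cdot F_{k-1}M$. By Case 1 it remains to show that $\tau(S_k(M'))\subseteq S_k(M)$.

Let $B'$ be the deformation space of $Z'$. The formulas $x_i'=(y_i')^{w_i}$ define a finite map $\tilde\rho:B'\to B$ that extends $\rho\times\mathrm{id}_{\Gm}$. Finite direct images commute with $\iota_{!*}$, so there is a morphism $\tilde\rho_+\tM'_{\min}\to\tM_{\min}$. The map of (H3) for $\tilde\rho$, followed by this morphism, sends $u\,dy\wedge dz/z$ to $\tau(u)\,dx\wedge dz/z$. This can be checked on $z\ne0$, because $\tM_{\min}$ has no $z$-torsion. The map respects $F_k$, so \eqref{eq-jac} on $B'$ and on $B$ gives the required inclusion.
\end{proof}

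\begin{rem}
Weighted $V$-filtrations on mixed Hodge modules are studied in \cite{CDO}. The cover in Case 2 lets us avoid them.
\end{rem}

Quotients supported on $Z$ need a separate argument, and this is where the weight filtration enters.

\begin{lem}\label{lem-lift}
Let $M$ have weights $\le\ell$, and let $T$ be a quotient of $M$ supported on $Z$. Every $t\in F_kT$ killed by $x_1,\dots,x_r$ lifts to some $u\in F_kM$ with
\[
z^{|w|-1}u\in\Gamma(B_+,F_kW_{\ell+1}\tM).
\]
\end{lem}

\begin{proof}
Write $T=i_+T_0$. Then $\widetilde T$ is the direct image of $T_0\boxtimes\scO_{\bA^1}(*0)$ from $C=Z\times\bA^1$. The weights of $\scO_{\bA^1}(*0)$ are $1$ and $2$, so $\widetilde T$ has weights $\le\ell+2$.

Write $t=t_0\delta_x$, where $t_0\in T_0$ and $\delta_x$ is the class of $1/(x_1\cdots x_r)$. Since $\delta_x=z^{-|w|}\delta_{x'}$ and $z^{-1}\in F_0\scO_{\bA^1}(*0)$, we get
\[
z^{|w|-1}t=z^{-1}t_0\delta_{x'}\in F_k\widetilde T .
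\]

Decompose $\gr^W_{\ell+2}\tM=P_1\oplus P_2$, where $P_1$ is supported on $C$ and no strict support of $P_2$ lies in $C$. Let $P\subseteq W_{\ell+2}\tM$ be the preimage of $P_1$. Then
\[
P|_{B_+}=W_{\ell+1}\tM|_{B_+}.
\]
The surjection $\tM\to\widetilde T$ is strict for $W$, and it maps $P_2$ to zero in $\gr^W_{\ell+2}\widetilde T$. Therefore $P\to\widetilde T$ is surjective. By strictness for $F$, and because $B$ is affine, $z^{|w|-1}t$ lifts to $\Gamma(B,F_kP)$.

The submodule $P$ is canonical, so $\Gamma(B,F_kP)\subseteq M[z^{\pm1}]$ is stable under $\Gm$ and hence graded by powers of $z$. The component of degree $|w|-1$ of our lift is again a lift. It has the form $z^{|w|-1}u$, and restricting to $z\ne0$ shows that $u\in F_kM$.
\end{proof}

\subsection{Descending sections}

For an ordinary blow-up the next lemma is just (H3) for $Y\to X$. In general we replace $Y$ by a Kawamata cover of the weighted blow-up.

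\begin{lem}\label{lem-descent}
Let $M=\scH^0j_*M_U$.
\begin{enumerate}[label=\roman*)]
\item $q_\sharp(F_kW_{\ell+1}\tM)\subseteq F_kW_\ell M$.
\item Suppose that $\gr^F_kM$ and $\gr^F_k\tM$ are torsion-free. If $u\in\Gamma(U,\gr^F_kM)$ and $z^{|w|-1}u$ extends to a section of $\gr_k^F\tM$ over $B_+$, then $u$ extends to a section of $\gr^F_kM$ over $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be a common multiple of the $w_i$. Let $\varphi_1,\dots,\varphi_r$ be general linear combinations of $x_1^{e/w_1},\dots,x_r^{e/w_r}$, and set
\[
B''=\{(b,y)\in B_+\times\bA^r \mid y_i^e=\varphi_i(x')\text{ for all }i\}.
\]
Fix a Whitney stratification of $B_+$ adapted to $\tM$. The group $GL_r$ is transitive on $\bA^r\setminus\{0\}$. By Kleiman's theorem the divisors $\{\varphi_i(x')=0\}$ have normal crossings, and all their intersections are transversal to the strata. Hence $B''$ is smooth, and the finite flat map $B''\to B_+$ is non-characteristic for $\tM$.

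Let $\Gm$ act on $y$ with weight $-1$. Since $y\ne0$ on $B''$, the quotient $Y''=B''/\Gm$ is a smooth variety, covered by the slices $\{y_i=1\}$. Each $x_i'$ is integral over $\bC[y]$, so $(x,z,x',y)\mapsto(x,zy,[y])$ is a finite map from $Y''$ to $X\times\mathrm{Bl}_0\bA^r$. The functions $v_i=zy_i$ satisfy $v_i^e=\varphi_i(x)$. It follows that $\pi'':Y''\to X$ is projective. Over $U$ it is the $\mu_e^r$-cover $\rho:U''\to U$ defined by these equations, and $U''$ is the complement of $\{z=0\}$.

Let $N$ be the $*$-extension of $\rho^*M_U$ to $Y''$. The pullbacks of $N$ and of $\tM$ to $B''$ agree where $z\ne0$, and $z$ acts invertibly on both. So they are the same mixed Hodge module. Projection onto $\mu_e^r$-invariants gives $\rho_+\rho^*M_U\to M_U$, and by adjunction a morphism
\[
\mathrm{tr}:\scH^0\pi''_+N\to M .
\]

On each slice $\pi''^*dx$ is divisible by $z^{|w|-1}$, because $dx_i=z^{w_i}(dx_i'+w_ix_i'\,dz/z)$ for $i\le r$. Let $u\in q_\sharp(F_kW_{\ell+1}\tM)$. By (H2), $\pi''^*(u\,dx)$ is a global section of $\omega_{Y''}\otimes F_kW_\ell N$. Applying (H3) and $\mathrm{tr}$ produces a section of $F_kW_\ell M$. It agrees with $u$ over the part of $U$ where $\rho$ is \'etale. The module $M$ has no non-zero sections supported on $Z$. By transversality $M_U$ has none supported on the branch divisor. So this section is $u$, which proves i).

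For ii) apply the same construction to $\gr^F_k$, using the graded map in (H3). The sections on the slices glue because $\gr^F_kN$ has no $z$-torsion. The resulting section of $\gr_k^FM$ agrees with $u$ on a dense open set, hence on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weighted}]
The inclusion $\supseteq$ is Lemma \ref{lem-descent}.i). For the converse, call the right hand side $R$. Let $T$ be the largest quotient of $W_\ell M$ supported on $Z$, and let $K$ be the kernel.

Take $u\in F_kW_\ell M$. Since $T$ is a direct image from $Z$, the image of $u$ in $T$ can be written $t+\sum_i\partial_it_i$, where $t\in F_kT$ is killed by $x_1,\dots,x_r$ and $t_i\in F_{k-1}T$. Lift $t$ by Lemma \ref{lem-lift} applied to $W_\ell M$, and lift each $t_i$ to $F_{k-1}W_\ell M$. This shows that $u\in R+F_kK$.

The module $K$ has no non-zero quotient supported on $Z$, so Lemma \ref{lem-gen} gives $F_kK\subseteq S_k(K)+R$. Finally $K$ has weights $\le\ell$. So $\widetilde K_{\min}$ has weights $\le\ell+1$ and lies in $W_{\ell+1}\tM$. Hence $S_k(K)\subseteq R$.
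\end{proof}

\begin{cor}\label{cor-IC}
Let $\pi:Y\to X$ be the blow-up of a smooth closed subvariety $Z$. Let $M$ be a pure Hodge module with strict support not contained in $Z$, and let $N$ be the minimal extension of $M|_U$ to $Y$. Then
\[
F_kM=\sum_{j\le k}F_{k-j}\scD_X\cdot\pi_\sharp(F_jN).
\]
\end{cor}

\begin{proof}
If $\ell$ is the weight of $M$, then $M=W_\ell\scH^0j_*(M|_U)$ and $N=W_\ell\,j'_*(M|_U)$. Apply Theorem \ref{thm-general} repeatedly; the Hodge filtration is bounded below.
\end{proof}

Along an embedded resolution this reduces any intersection complex to the normal crossing case, where the Hodge filtration is given by Deligne's extension \cite[\S3]{Sai90}.

\section{Main Results}

\subsection{The Hodge and weight filtrations}

\begin{proof}[Proof of Theorem \ref{thm-hodge}]
The center $Z$ lies in $\{f=0\}$, and both $\scM_f^\alpha$ and $\scM^\alpha_{f\circ\pi}$ are $*$-extensions from $\{f\ne0\}\subseteq U$. So they are the modules $M$ and $N$ of Theorem \ref{thm-general} for $M_U=\scM_f^\alpha|_U$.
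\end{proof}

\subsection{The $V$-filtration and higher multiplier ideals}

Let $i_f$ be the graph embedding. Identify $i_{f,+}\scO_X(*f)$ with $\scO_X(*f)[s]f^s$ through $s=-\partial_tt$. Then $\partial_t^k\delta$ corresponds to $f^{-k}\prod_{i=0}^{k-1}(i-s)\,f^s$.

\begin{defn}
For $0<\alpha\le1$, let $\scV_k^\alpha(f)$ be the sheaf of elements of $V^\alpha i_{f,+}\scO_X$ of degree at most $k$ in $s$. For $u=\sum_{i\le k}u_is^if^s$ put $\lc_k(u)=f^ku_k$. The \emph{higher multiplier ideals} are
\[
\tV^{\alpha+k}(f)=\lc_k\big(\scV_k^\alpha(f)\big)\subseteq\scO_X,\qquad k\ge0 .
\]
\end{defn}

Up to sign, $\lc_k$ is the coefficient of $\partial_t^k\delta$, so this is the definition of \cite{Sai16,SY26}. For $u\in\scV^\alpha_{k-1}(f)$ we have
\begin{equation}\label{eq-lc}
\lc_k(\partial_iu)=\partial_i(f)\lc_{k-1}(u),\qquad \lc_k(su)=f\lc_{k-1}(u).
\end{equation}
In particular $(f,J_f)\cdot\tV^{\beta-1}(f)\subseteq\tV^\beta(f)$ for $\beta>1$.

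On $\{f\ne0\}$ the connection $\scO[s]f^s/(s+\alpha)^m$ is an admissible variation of mixed Hodge structure whose Hodge filtration is the degree in $s$. Let $\scM^\alpha_{f,m}$ be its $*$-extension to $X$.

\begin{thm}[Theorem 1.1 of \cite{DY26}]\label{thm-DY}
For fixed $k$ and $m\gg0$, reduction modulo $(s+\alpha)^m$ is an isomorphism $\scV_k^\alpha(f)\to F_k\scM^\alpha_{f,m}$.
\end{thm}

By Remark \ref{rem-blowup}, the next theorem contains Theorem \ref{thm-micro}.

\begin{thm}\label{thm-V}
Assume Hypotheses \ref{hyp}, with $Z\subseteq\{f=0\}$. For $k\ge0$,
\begin{align*}
\scV_k^\alpha(f)&=q_\sharp\scV_k^\alpha(f\circ q)+F_1\scD_X\cdot\scV_{k-1}^\alpha(f),\\
\tV^{\alpha+k}(f)&=q_\sharp\tV^{\alpha+k}(f\circ q)+J_f\cdot\tV^{\alpha+k-1}(f),
\end{align*}
where the second summands are omitted for $k=0$.
\end{thm}

\begin{proof}
Choose $m>k$ so large that Theorem \ref{thm-DY} holds at all levels $\le k$, both for $f$ and for $f\circ q$. Let $M=\scM^\alpha_{f,m}$. Since $Z\subseteq\{f=0\}$, we have $M=\scH^0j_*j^*M$ and $\tM=\scM^\alpha_{f\circ q,m}$. A polynomial of degree $\le k$ is determined by its reduction modulo $(s+\alpha)^m$. So the first formula is Theorem \ref{thm-weighted} with $\ell\gg0$.

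Applying $\lc_k$ and \eqref{eq-lc} gives $\subseteq$ in the second formula. For $\supseteq$, note that $\lc_k$ identifies $\gr^F_kM$ with the ideal $\tV^{\alpha+k}(f)$, and $\gr^F_k\tM$ with the ideal $\tV^{\alpha+k}(f\circ q)$. Both are torsion-free. Lemma \ref{lem-descent}.ii) therefore gives $q_\sharp\tV^{\alpha+k}(f\circ q)\subseteq\tV^{\alpha+k}(f)$. The other summand lies in $\tV^{\alpha+k}(f)$ by \eqref{eq-lc}.
\end{proof}

\subsection{Starting the recursion}

The normal crossing case is known; we include it for completeness. We derive it from a product formula that is also needed in Section 5.

\begin{lem}\label{lem-product}
For functions $g$ on $X_1$ and $h$ on $X_2$, we have on $X_1\times X_2$
\[
\tV^{\alpha+k}(gh)=\sum_{a+b=k}g^bh^a\,\tV^{\alpha+a}(g)\,\tV^{\alpha+b}(h).
\]
\end{lem}

\begin{proof}
Multiplication of polynomials in $s$ is a surjection $\scM^\alpha_{g,m}\boxtimes\scM^\alpha_{h,m}\to\scM^\alpha_{gh,m}$ of mixed Hodge modules. Indeed, it is the $*$-extension of the morphism of variations induced by the group law of $\Gm$. By strictness and Theorem \ref{thm-DY}, $\scV_k^\alpha(gh)$ is spanned by the products $\scV_a^\alpha(g)\scV_b^\alpha(h)$ with $a+b=k$. Apply $\lc_k$.
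\end{proof}

For $\gamma\in\bQ$ put $a(\gamma)=\max(0,\lceil-\gamma-1\rceil)$. Put $\epsilon(\gamma)=1$ if $\gamma$ is a negative integer, and $\epsilon(\gamma)=0$ otherwise.

\begin{lem}\label{lem-snc}
Let $f=x_1^{d_1}\cdots x_p^{d_p}$ with all $d_i>0$. Then
\[
\tV^{\alpha+k}(f)=(f,J_f)^k\cdot\prod_ix_i^{\lceil\alpha d_i\rceil-1}.
\]
The $\scO_X$-module $F_kW_\ell\scM_f^\alpha$ is generated by the monomials $\prod_i x_i^{\gamma_i}$, $\gamma_i\in\bZ-\alpha d_i$, such that $\sum_ia(\gamma_i)\le k$ and $n+\sum_i\epsilon(\gamma_i)\le\ell$.
\end{lem}

\begin{proof}
First let $f=z^d$ on $\bA^1$. The Hodge filtration of a $*$-extension across $z=0$ is $F_k=\sum_a\partial_z^aF_{k-a}V^0$. For $\scM^\alpha_{f,m}$ the lattice $V^0$ is generated over $\scO[s]$ by $z^{\lceil\alpha d\rceil-1}f^s$. This gives
\begin{equation}\label{eq-one}
\tV^{\alpha+k}(z^d)=\big(z^{\lceil\alpha d\rceil-1+k(d-1)}\big).
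\end{equation}
For $m=1$ it shows that $z^\gamma\in F_k$ exactly when $a(\gamma)\le k$. The module $\scM_f^\alpha$ is pure of weight $1$ if $\alpha d\notin\bZ$. Otherwise it is $\scO(*0)$, with $W_1=\scO$ and quotient of weight $2$. So $z^\gamma\in W_\ell$ exactly when $1+\epsilon(\gamma)\le\ell$. The general case follows by external products and Lemma \ref{lem-product}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-all}]
\'Etale locally along $G$ the function $f_c$ is a monomial, so Lemma \ref{lem-snc} gives the first formula. The other two follow from Theorems \ref{thm-V} and \ref{thm-hodge} by induction on $k$.
\end{proof}

Call $Y\to X$ a \emph{model} if it is a composite of blow-ups of smooth centers lying over $\{f=0\}$, and write $f_Y$ for the pullback of $f$.

\begin{cor}\label{cor-minimal}
The ideals $\tV^\beta(f_Y)$ form the smallest family of ideals $I^\beta_Y\subseteq\scO_Y$, indexed by models $Y$ and rational $\beta>0$, such that:
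\begin{enumerate}[label=\roman*)]
\item for $\beta\le1$, $I_Y^\beta$ contains the multiplier ideal of $(\beta-\epsilon)\operatorname{div}(f_Y)$;
\item $(f_Y,J_{f_Y})\cdot I_Y^\beta\subseteq I_Y^{\beta+1}$;
\item $\pi_\sharp I_{Y'}^\beta\subseteq I_Y^\beta$ for every blow-up $\pi:Y'\to Y$ of a smooth center lying over $\{f=0\}$.
\end{enumerate}
\end{cor}

\begin{proof}
The family $\tV$ has these properties by \cite{BS05}, \eqref{eq-lc} and Theorem \ref{thm-V}. Any other such family contains it, by descending induction along the tower of Corollary \ref{cor-all} for $(Y,f_Y)$.
\end{proof}

\section{Weighted Homogeneous Divisors}

\begin{proof}[Proof of Theorem \ref{thm-cone}]
Take $Z=\{0\}$ with the given weights. Then $B=\bA^{n+1}$ and $f\circ q=z^df(x')$. All the modules involved are graded, so it suffices to treat homogeneous elements.

We have $\widetilde{\scM}=\scM\boxtimes\scM^\alpha_{z^d}$ in the coordinates $(x',z)$. If $u\in\scM$ has degree $\delta$, then $z^{|w|-1}u(x)=z^\gamma u(x')$ with $\gamma=\delta+|w|-1$. By Lemma \ref{lem-snc} for $z^d$,
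\begin{equation}\label{eq-test}
u\in q_\sharp(F_kW_{\ell+1}\widetilde{\scM})\iff u\in\Gamma\big(U,F_{k-a(\gamma)}W_{\ell-\epsilon(\gamma)}\scM\big).
\end{equation}
For $\delta>-|w|$ and for $\delta=-|w|$ these elements form the first two summands of the formula.

Suppose $\delta<-|w|$ and $u$ satisfies \eqref{eq-test}. We have $a(\gamma+w_i)\le a(\gamma)-1$ and $\epsilon(\gamma+w_i)\le\epsilon(\gamma)$. So $x_iu$ satisfies \eqref{eq-test} at level $k-1$, and it lies in $F_{k-1}W_\ell\scM$ by Theorem \ref{thm-weighted}. Euler's identity
\[
(\delta+|w|)\,u=\sum_iw_i\partial_i(x_iu)
\]
then places $u$ in the third summand. The first formula now follows from Theorem \ref{thm-weighted}.

For the second, write $\beta=\alpha+k$ and $c=\lceil\beta d\rceil$. Lemma \ref{lem-product} and \eqref{eq-one} give
\[
\tV^\beta(z^df)=\sum_{b=0}^kz^{c-1-b}f^b\,\tV^{\beta-b}(f),
\]
and the ideals $f^b\tV^{\beta-b}(f)$ decrease with $b$. Let $h$ have degree $\delta$ and put $b=\max(0,c-\delta-|w|)$. Then $h\in q_\sharp\tV^\beta(f\circ q)$ exactly when $b\le k$ and $h\in\Gamma(U,f^b\tV^{\beta-b}(f))$. The case $b=0$ gives the first summand.

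If $b\ge1$, write $h=fh'$. Each $x_ih'$ has degree at least $\delta-d+1$, so it passes the same test for $\beta-1$. Hence $x_ih'\in\tV^{\beta-1}(f)$ by Theorem \ref{thm-V}. Therefore
\[
h=\frac1d\sum_iw_i\,\partial_i(f)\,x_ih'\in J_f\cdot\tV^{\beta-1}(f),
\]
and Theorem \ref{thm-V} finishes the proof.
\end{proof}

\begin{rem}
For an isolated singularity with $f$ reduced, $\Gamma(U,F_k\scM)$ is the pole order filtration and $\Gamma(U,\tV^\beta(f))=\bC[x]$. Theorem \ref{thm-cone} then reduces to the formulas of \cite{Sai09,Sai16,Zha21}.

In general, near each point of $U$ the Euler flow makes $D$ the product of a disc with a divisor in dimension $n-1$. The filtrations depend only on the analytic germ. So for divisors that are positively weighted homogeneous locally everywhere, Theorem \ref{thm-cone} determines them by induction on the dimension. No resolution and no Bernstein--Sato polynomial is needed. In \cite{BD24} such divisors are treated in $\bC^3$ when the Bernstein--Sato roots lie in $(-2,0)$.
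\end{rem}

\section{Calculations}

Throughout, $\fm$ is the ideal of the origin.

\begin{eg}[Two blow-ups cannot be merged]\label{eg-two}
Let $f=x_1^2+x_2^2+x_3^2$. On the blow-up of the origin, $f$ is locally $t^2v$ and the Jacobian determinant is $t^2$. By Lemma \ref{lem-snc}, $\tV^{3/2}(t^2v)=(tv,t^2)$ contains $t^2$. Hence $\tV^{3/2}(f)=\scO_X$.

Now blow up the curve $\{t=v=0\}$, and let $\pi$ be the composite. In one chart $f=t^3v'$, the Jacobian determinant is $t^3$, and $\tV^{3/2}(t^3v')=(t^3v',t^4)$. So
\[
\pi_\sharp\tV^{3/2}(f\circ\pi)+J_f\cdot\tV^{1/2}(f)=\fm\ne\tV^{3/2}(f).
\]
\end{eg}

\begin{eg}[Normal crossings away from the origin]
Let $f$ be reduced and weighted homogeneous, with normal crossings on $U$. The cone over any nodal plane curve is an example. On $U$ we have $\tV^{\alpha+j}(f)=J_f^j$, so Theorem \ref{thm-cone} gives
\[
\tV^{\alpha+k}(f)=\sum_{j=0}^kJ_f^{k-j}\cdot\big(J_f^j:\fm^\infty\big)_{\ge(\alpha+j)d-|w|}.
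\]
For the Whitney umbrella $x^2-y^2z$ with weights $(2,1,2)$ this reads
\[
\tV^{\alpha+k}=\sum_{j=0}^k(x,yz,y^2)^{k-j}\cdot\big((x,y)^j\big)_{\ge4(\alpha+j)-5}.
\]
For instance, $\tV^\beta$ drops from $(x,y)$ to $J_f$ just after $\beta=3/2$.
\end{eg}

\begin{eg}[A function that is not Euler homogeneous]
Consider $f=x^2y^2+x^5+y^5$ at the origin. In the chart $y=xv$ of the blow-up, $f$ is a unit times $t^4(v^2+t)$ near $x=v=0$, where $t=x(1+v^5)$. This has degree $10$ when $t$ and $v$ have weights $2$ and $1$. There $\tV^{1/2}=(t)$, and Theorem \ref{thm-cone} gives
\[
\tV^{3/2}(f\circ\pi)=(t^4)_{\ge12}+t\cdot\big(t^4v,\;t^3(4v^2+5t)\big)=\big(x^6,\;x^5v,\;x^4(4v^2+5x)\big).
\]
The other chart is symmetric. At the remaining points of the exceptional curve the ideal is $(x^4)$.

Suppose $xh$ lies in this ideal and the symmetric condition holds. Then $h\in\fm^3$. The first chart forces the coefficients of $x^3$ and $x^2y$ to vanish, and the second does the same for $xy^2$ and $y^3$. The only further conditions are that $x^4$ and $y^4$ do not occur in $h$. Since $\tV^{1/2}(f)=\scO_X$, Theorem \ref{thm-micro} yields
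\[
\tV^{3/2}(f)=xy\,\fm^2+\fm^5+J_f .
\]
Its image in the Milnor algebra is the socle. This agrees with the fact that $3/2$ is the largest spectral number of $f$ and has multiplicity one.
\end{eg}

\end{document}
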